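\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\tB}{\widetilde B}
\newcommand{\wG}{\widehat G}
\newcommand{\rbar}{\bar\rho}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\Kos}{\mathrm K}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
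\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}

\title[Congruence ideals and dimension]{Congruence ideals and the dimension of Galois deformation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a complete Noetherian local ring with a surjection onto a discrete valuation ring $\cO$. Suppose that the cotangent module $\Phi_A$ has finite length, and let $\eta_A$ be the congruence ideal. We prove that $\ell(\Phi_A)\ge \ell(\cO/\eta_A)+\dim A-1$, with no hypothesis on depth, and we prove an analogue in every codimension. This answers three questions of Fakhruddin, Khare and Ramakrishna on Wiles's numerical criterion. The proof uses Fontaine's ring of a perfectoid big Cohen--Macaulay algebra. We then show that for a mod $p$ Galois representation with large image and smooth local conditions, over any number field, the inequality becomes an equality at a suitable auxiliary level. Thus Selmer groups and congruence ideals determine the Krull dimension of the deformation ring.
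\end{abstract}
\maketitle

\section{Introduction}

The numerical criterion of Wiles \cite{W} and Lenstra \cite{Le} compares two invariants of a local ring at a point. For a Galois deformation ring, one is the size of a Selmer group and the other measures congruences between Galois representations. If they agree, the ring is a complete intersection. The criterion and its extensions in \cite{FKR} and \cite{IKM} assume that the ring is finite over the coefficients, or that it has enough depth. For deformation rings such properties are usually known only through automorphy lifting theorems.

\subsection{Our results}
We show that the difference of the two invariants bounds the Krull dimension without any such assumption, and that for Galois deformation rings it determines the Krull dimension.

An \emph{augmented ring of codimension $c$} is a complete Noetherian local ring $A$ with a surjection $\pi:A\to\cO$ onto a discrete valuation ring, such that $A_\fp$ is regular of dimension $c$, where $\fp=\ker\pi$. Let $\varpi$ be a uniformizer of $\cO$, let $\Phi_A$ be the torsion submodule of $\fp/\fp^2$, and let $\eta_A\subset\cO$ be the congruence ideal. In the classical case $c=0$ we have $\Phi_A=\fp/\fp^2$ and $\eta_A=\pi(\Ann\fp)$; for general $c$ see Definition \ref{def:eta}. As in \cite{BKM}, up to normalization, the \emph{Wiles defect} is
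\[
\delta(A)=\ell(\Phi_A)-\ell(\cO/\eta_A).
\]
If $\pi$ is a map of $\cO$-algebras, let $A^{\tf}$ be the quotient of $A$ by its $\varpi$-power torsion, and put
\[
\delta^{\tf}(A)=\ell(\Phi_A)-\ell(\cO/\eta_{A^{\tf}}).
\]
This variant counts only congruences in the generic fibre.

\begin{thmalph}[see Theorem \ref{thm:ineq}]\label{thm:A}
Let $A$ be an augmented ring of codimension $c$.
\begin{enumerate}
\item $\delta(A)\ge\dim A-c-1$.
\item If $\pi$ is a map of $\cO$-algebras, then $\delta^{\tf}(A)\ge\dim A/\varpi A-c$.
\end{enumerate}
\end{thmalph}

Both bounds are attained by $\cO[[x_1,\dots,x_n,y_1,\dots,y_c]]/(\varpi x_1,\dots,\varpi x_n)$ for every $n\ge1$.

For $c=0$, part (1) is the inequality that Fakhruddin, Khare and Ramakrishna asked for in \cite[Question A.4]{FKR}. It also answers their Questions A.2 and A.3: the equality $\delta(A)=0$ forces $\dim A=1$, and it forces $A$ to be a complete intersection if $A\cong\cO[[X_1,\dots,X_r]]/(f_1,\dots,f_r)$. They proved the inequality when $A$ is a quotient of a regular local ring of dimension $\dim A+1$. Using a theorem of Wiebe \cite{Wi}, they also proved that $\delta(A)=0$ characterizes complete intersections among rings of positive depth. Iyengar, Khare and Manning \cite{IKM} extended this characterization to rings of depth at least $c+1$ in any codimension; see \cite{IKM2} for a survey. Under those depth hypotheses it gives $\delta(A)\ge1$ whenever $\dim A>c+1$. Theorem \ref{thm:A} removes the hypotheses and gives the sharp bound.

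Now let $F$ be a number field, $k$ a finite field of characteristic $p$, and $G$ a split reductive group over $W=W(k)$. Let $\rbar:\Gamma_S\to G(k)$ have large image, and fix smooth local deformation conditions at $S$. Let $R_S$ be the deformation ring, and let $c$ be the dimension of the Selmer group minus that of the dual Selmer group. We assume $c\ge0$. The expected dimension of $R_S$ is $c+1$, and $c=0$ is the balanced case of \cite{FKR}.

For a finite set $Q$ of nice primes, let $R_{S\cup Q}$ be the ring that allows arbitrary ramification at $Q$. A \emph{new point} $(Q,\pi)$ is a lift of the kind produced by the method of Ramakrishna \cite{Ra,KR,Pa}. That is, the Steinberg conditions at $Q$ kill the dual Selmer group, and $\pi:R_{S\cup Q}\to W$ is a lift that is Steinberg and ramified at every prime of $Q$. It makes $R_{S\cup Q}$ an augmented ring of codimension $c$.

\begin{thmalph}[see Theorem \ref{thm:formula}]\label{thm:B}
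Suppose that $\rbar$, $p$ and the local conditions satisfy Assumption \ref{ass}. Then, with minima taken over all new points,
\[
\dim R_S=c+1+\min_{(Q,\pi)}\delta(R_{S\cup Q}).
\]
If $c\ge1$, then also
\[
\dim R_S/pR_S=c+\min_{(Q,\pi)}\delta^{\tf}(R_{S\cup Q}).
\]
\end{thmalph}

There is no hypothesis of oddness, self-duality or automorphy. For instance, if $c=0$ the proof produces a new point at which
\[
\Phi\cong k^{|Q|}\qquad\text{and}\qquad \eta=\bigl(p^{\,|Q|+1-\dim R_S}\bigr).
\]

\subsection{Motivation}
It was proposed in \cite[\S1.2]{FKR} that one might prove that $R_S$ has the expected dimension by finding enough congruences to verify Wiles's equality at a new point. Theorem \ref{thm:A} shows that the equality would suffice, and that an approximate equality still bounds the dimension. Theorem \ref{thm:B} gives the converse: if $R_S$ has the expected dimension, then the equality holds at some new point.

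We do not prove that $R_S$ has the expected dimension. An example of Boxer and Calegari, described in \cite[\S1.2]{FKR}, shows that this need not hold for arbitrary local conditions. Whenever it fails, the defect is positive at every new point, including those that carry the optimal level lowering congruences of \cite{FKR}. We also leave open whether the second formula of Theorem \ref{thm:B} holds for $c=0$; there we prove only the inequality $\le$.

Theorem \ref{thm:A} comes from a divisibility property of products in Koszul homology, which refines a vanishing theorem of Bruns \cite{Br}. To prove it we realize a big Cohen--Macaulay algebra over $A$ as a divisor $\xi=0$ in a larger ring. This larger ring maps onto $\cO$, or an extension of it, with $\xi\mapsto\varpi$. In mixed characteristic it is a ramified form of Fontaine's ring $\mathbb A_{\inf}$. The gain of one unit of depth in passing to $\mathbb A_{\inf}$ is also central to the work of \v Cesnavi\v cius and Scholze \cite{CS} on purity. For Theorem \ref{thm:B} we use nice primes to cut the dimension down one step at a time. We then use the doubling method of \cite{KLR}, in the form developed in \cite{FKR}, to arrange that each step adds only one to the defect.

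Theorem \ref{thm:A} is proved in \S\ref{sec:alg} and Theorem \ref{thm:B} in \S\ref{sec:gal}. In \S\ref{sec:mazur} we apply them to Mazur's dimension conjecture.

\subsection{Notation}
We write $\ell$ for length, and $\fm_A$ or $\fm$ for the maximal ideal of a local ring $A$. Complete rings are separated. For $x=(x_1,\dots,x_N)$ in $A$, the Koszul complex $\Kos(x;A)$ is the exterior algebra on $e_1,\dots,e_N$ with $\partial e_i=x_i$. Its homology is $H(x;A)$.

We write $\Gamma_F$ for the absolute Galois group of $F$ and $\Gamma_v$ for a decomposition group at $v$. For a finite set $X$ of primes, $\Gamma_X$ is the Galois group of the maximal extension unramified outside $X$ and infinity. The $p$-adic cyclotomic character is $\kappa$. For a finite Galois module $V$ of $p$-power order, $V^*=\Hom(V,\mathbb Q_p/\mathbb Z_p(1))$, and $\langle\ ,\ \rangle_v$ is the local Tate pairing. If $V$ is a $k$-vector space, we use the trace to identify $V^*$ with $\Hom_k(V,k(1))$ and to regard the pairings as $k$-valued. Densities are Dirichlet densities.

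\section{The Wiles defect and the Krull dimension}\label{sec:alg}

After defining congruence ideals, we state the results of this section in \S\ref{sec:statement}. The ring on which the proof rests is built in \S\ref{sec:thick}, and the proof is completed in \S\ref{sec:div} and \S\ref{sec:pfineq}.

\subsection{Congruence ideals}
Let $A$ be an augmented ring of codimension $c$, and let $x=(x_1,\dots,x_N)$ generate $\fp$. Then $H(x;A)$ is a graded $\cO$-algebra. Applying $\pi$ to coefficients gives an algebra homomorphism
\[
\pi_*:H(x;A)\to{\textstyle\bigwedge}\,\cO^N.
\]

\begin{defn}\label{def:eta}
The \emph{congruence ideal} $\eta_A$ is the ideal of $\cO$ generated by the coordinates of the elements of $\pi_*H_{N-c}(x;A)$.
\end{defn}

For $c=0$ this is $\pi(\Ann\fp)$.

\begin{lem}\label{lem:eta}\leavevmode
\begin{enumerate}
\item We have $\pi_*H_j(x;A)=0$ for $j>N-c$, and $\eta_A$ does not depend on $x$.
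\item If $A\to A'$ is a surjection of augmented rings of codimension $c$, then $\eta_A\subset\eta_{A'}$.
\item There are $z_1,\dots,z_{N-c}\in H_1(x;A)$ such that the coordinates of $\pi_*(z_1\cdots z_{N-c})$ generate the ideal $(\varpi^{\ell(\Phi_A)})$.
\item If $A$ is a complete intersection, then $\delta(A)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $A_\fp$ has depth $c$, the $\cO$-module $H_j(x;A)$ is torsion for $j>N-c$, so $\pi_*$ kills it. It follows that $\eta_A$ does not change when a zero is appended to $x$. Two generating sequences of the same length differ by an invertible matrix. This proves (1), and (2) follows by using the image of $x$ in $A'$.

The $1$-cycles are the relations among the $x_i$, so $\cO^N/\pi_*H_1(x;A)=\fp/\fp^2$. This module has rank $c$. For (3), take classes $z_i$ that map to a basis of $\pi_*H_1(x;A)$.

For (4), write $A=P/(f)$ with $P$ regular and $f$ a regular sequence. Let $x$ be the image of a regular sequence generating $\ker(P\to\cO)$. Then $H(x;A)=\Tor^P(A,\cO)=\Kos(f;P)\otimes_P\cO$ is generated in degree one. So the element in (3) generates $\pi_*H_{N-c}(x;A)$.
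\end{proof}

\begin{rem}
In \cite{IKM,IKM2} the congruence ideal is the image of $\Ext^c_A(\cO,A)$ in the torsion-free quotient of $\Ext^c_A(\cO,\cO)$, which has rank one. The two definitions agree if $A$ has depth at least $c$, and so whenever their criterion applies. Indeed, $\Ext_A^c(\cO,A)\cong H_{N-c}(x;A)$ in that case \cite[Theorem 1.6.16]{BH}. For a regular presentation $P\to A$, the map $\Ext_A^*(\cO,\cO)\to\Ext_P^*(\cO,\cO)$ is multiplicative, and in degree one it is the inclusion of the direct summand $\Hom(\fp/\fp^2,\cO)$. So in degree $c$ its image is a direct summand of rank one.

In smaller depth the choice of definition matters. Let $C=\cO[[y]]$, let $M$ be the Matlis dual of $C/\fm_C^n$ with $n\ge3$, and let $A$ be the completed symmetric algebra of $M$ over $C$, with $\fp=(y,M)$. Then $c=1$ and $\ell(\Phi_A)=\dim A=n$. For $\gamma\in\Hom_A(\fp,A)$ we have $\gamma(y)m=y\gamma(m)$ for $m\in M$. Since $\operatorname{End}(M)=C/\fm_C^n$, this gives $\pi(\gamma(y))\in(\varpi^n)$. So Theorem \ref{thm:A} would fail for this ring with the definition by $\Ext_A$.
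\end{rem}

\subsection{Main theorem}\label{sec:statement}

\begin{thm}\label{thm:ineq}
Let $A$ be an augmented ring of codimension $c$.
\begin{enumerate}
\item $\delta(A)\ge\dim A-c-1$.
\item If $\pi$ is a map of $\cO$-algebras, then $\delta^{\tf}(A)\ge\dim A/\varpi A-c$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:ci}
Let $A=\cO[[X_1,\dots,X_{r+c}]]/(f_1,\dots,f_r)$ be an augmented $\cO$-algebra of codimension $c$. Then $\delta(A)=0$ if and only if $A$ is a complete intersection of dimension $c+1$. Also, $\delta^{\tf}(A)=0$ if and only if $\dim A/\varpi A=c$, and then $A$ is a flat complete intersection over $\cO$.
\end{cor}

\begin{proof}
If $\dim A\le c+1$, then $f_1,\dots,f_r$ is a regular sequence. If $\dim A/\varpi A\le c$, then so is $f_1,\dots,f_r,\varpi$, and $A=A^{\tf}$. Now apply Theorem \ref{thm:ineq} and Lemma \ref{lem:eta}(4).
\end{proof}

Theorem \ref{thm:ineq} will follow from the next result, in which $A_\fp$ need not be regular.

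\begin{thm}\label{thm:div}
Let $A$ be a complete Noetherian local ring and $\pi:A\to\cO$ a surjection onto a discrete valuation ring. Let $x=(x_1,\dots,x_N)$ generate $\ker\pi$, and put $h=N+1-\dim A$. Then
\[
H_1(x;A)^n\subset\varpi^{\,n-h}H_n(x;A)\qquad\text{for all }n\ge h.
\]
\end{thm}

\begin{rem}
Let $A_0$ be a complete local ring with residue field $k$, and apply Theorem \ref{thm:div} to $A_0[[t]]\to k[[t]]$. A class that is independent of $t$ and divisible by $t$ is zero. So in the Koszul homology of $\fm_{A_0}$ we get $H_1^n=0$ for $n>\operatorname{edim}A_0-\dim A_0$. Bruns \cite{Br} deduced this from the improved new intersection theorem.
\end{rem}

\subsection{Thickening a big Cohen--Macaulay algebra}\label{sec:thick}
We use the following results. Let $Z$ be a complete Noetherian local domain, and let $Z^+$ be its integral closure in an algebraic closure of its fraction field.
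\begin{itemize}
\item[(C1)] There is a $Z$-algebra $B_0\ne\fm B_0$ on which some system of parameters of $Z$ is a regular sequence \cite{HH,An}. If the residue characteristic is $p>0$, one may take $B_0=Z^+$; see \cite{HH} and \cite[Theorem 1.1]{Bh}. On the $\fm$-adic completion of $B_0$ every system of parameters is regular \cite[Corollary 8.5.3]{BH}.
\item[(C2)] In residue characteristic $p$, the $p$-adic completion of $Z^+$ is perfectoid. So is the completion of a perfectoid ring along a finitely generated ideal containing $p$ \cite[\S2.1]{CS}.
\item[(C3)] For a perfectoid ring $B$, Fontaine's map $\theta:W(B^\flat)\to B$ is surjective. Its kernel is generated by a nonzerodivisor $\xi_0$, and $W(B^\flat)$ is $(p,\xi_0)$-adically complete \cite[\S3]{BS}.
\end{itemize}

Let $\pi:A\to\cO$ be as in Theorem \ref{thm:div}, and assume in this subsection that the residue field $k$ is algebraically closed. Put $d=\dim A$. Let $C=W(k)$ if $k$ has positive characteristic, and $C=k$ otherwise. Fix a map $C\to A$ inducing the identity on $k$. All rings and homomorphisms below are over $C$.

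\begin{prop}\label{prop:thick}
There are a ring $\tB$, a nonzerodivisor $\xi\in\tB$, a complete discrete valuation ring $\cO'\supset\cO$ with uniformizer $\varpi$, and homomorphisms
\[
\lambda:\tB\to\cO',\qquad \beta:A\to B:=\tB/\xi\tB,
\]
with the following properties.
\begin{enumerate}
\item The map $\lambda$ is surjective and $\lambda(\xi)=\varpi$. The composite $A\to B\to\cO'/\varpi$ is the reduction of $\pi$.
\item The ring $\tB$ is $\xi$-adically complete and $B$ is $\fm_A$-adically complete. Every system of parameters of $A$ is regular on $B$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Z$ be a quotient of $A$ that is a domain of dimension $d$.

Suppose first that $\cO$ contains a field, so that $\cO=k[[\varpi]]$ with $k$ the image of $C$. Let $B$ be the completed $Z$-algebra of (C1). Let $k'$ be the residue field of a maximal ideal of $B$ containing $\fm_AB$. Take $\tB=B[[\xi]]$ and $\cO'=k'[[\varpi]]$, with the evident maps.

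Suppose now that $\cO$ has mixed characteristic. Then $\cO=C[u]/(E(u))$, where $E$ is the Eisenstein polynomial of $\varpi$. Let $B$ be the $\fm_A$-adic completion of $Z^+$. It is local with residue field $k$, and it is perfectoid by (C2). Choose a root $b$ of $E$ in $Z^+$ and a compatible system $b^\flat\in B^\flat$ of $p$-power roots of $b$. Put
\[
\tB=W(B^\flat)\otimes_C\cO,\qquad \xi=\varpi-[b^\flat],\qquad \cO'=\cO.
\]
The map $B\to k$ induces $W(B^\flat)\to W(k)=C$, which kills $[b^\flat]$. It therefore induces a surjection $\lambda:\tB\to\cO$ with $\lambda(\xi)=\varpi$.

Since $\theta(E([b^\flat]))=E(b)=0$, we can write $E([b^\flat])=a\xi_0$. In $C$ the left side becomes $E(0)$, which has valuation one, and $\xi_0$ becomes a multiple of $p$. So $a$ maps to a unit of $C$. The ring $W(B^\flat)$ is local, because it is $\xi_0$-adically complete with quotient $B$. Hence $a$ is a unit, and
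\[
\tB/\xi\tB=W(B^\flat)/(E([b^\flat]))=B.
\]
Let $\beta$ be the map $A\to Z\to B$. Then (1) holds by the functoriality of $\theta$.

The ring $\tB$ is finite free over $W(B^\flat)$, so $\xi_0$ is a nonzerodivisor in it. As $\xi$ divides $\xi_0$, it too is a nonzerodivisor. Finally $\varpi$ and $[b^\flat]$ are nilpotent modulo $(p,\xi_0)$, so $\xi$ is also. Since $\tB$ is $(p,\xi_0)$-adically complete, it is $\xi$-adically complete \cite[Tag 090T]{St}.
\end{proof}

Choose $t\in A$ with $\pi(t)=\varpi$, and consider the surjection
\begin{equation}\label{eq:P}
P=C[[X_1,\dots,X_N,T,U]]\to A,\qquad X_i\mapsto x_i,\quad T\mapsto t,\quad U\mapsto0.
\end{equation}
Let $I$ be its kernel.

\begin{lem}\label{lem:tor}
There is a homomorphism $\psi:P\to\tB$ that lifts both $P\to A\to B$ and $P\to A\to\cO'$, and for which $\Tor_j^P(A,\tB)=0$ for all $j\ge\hgt I$.
\end{lem}

\begin{proof}
Let $y_1,\dots,y_d\in\tB$ lift the image of a system of parameters of $A$, and put $J=(\xi,y_1,\dots,y_d)$. Consider the exact sequences
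\[
0\to B\xrightarrow{\ \xi^m\ }\tB/\xi^{m+1}\to\tB/\xi^m\to0.
\]
They show that $y_1^a,\dots,y_d^a$ is regular on each $\tB/\xi^m$, so they remain exact modulo this sequence. Passing to the limit over $a$, we see by induction on $m$ that each $\tB/\xi^m$ is $J$-adically complete. Hence $\tB$ is $J$-adically complete.

The map $\tB\to B\times_{\cO'/\varpi}\cO'$ is surjective, since $\lambda(\xi\tB)=\varpi\cO'$. So we can choose $\psi(X_i)$ and $\psi(T)$ with the required images in $B$ and in $\cO'$. Put
\[
\psi(U)=\xi\bigl(\xi-\psi(T)\bigr),
\]
which maps to zero in both rings. These elements and $\fm_C$ are nilpotent modulo $J$. They therefore define a continuous map $\psi:P\to\tB$, which lifts the two given maps.

We may now take the $y_i$ in $\psi(\fm_P)$. Also $\xi^2=\psi(U)+\xi\psi(T)$. Thus $\fm_P\tB$ contains the regular sequence $\xi^2,y_1,\dots,y_d$, and $\tB$ is $\fm_P$-adically complete. By depth sensitivity of the Koszul complex \cite[Theorem 1.6.16]{BH},
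\[
\Tor_j^P(k,\tB)=0\qquad\text{for }j>\dim P-(d+1)=\hgt I-1.
\]

Fix $j\ge\hgt I$. We show by induction on $\dim M$ that $\Tor_j^P(M,\tB)=0$ for every finite $P$-module $M$. It is enough to treat $M=P/\mathfrak r$ with $\mathfrak r\ne\fm_P$ prime. Choose $a\in\fm_P\setminus\mathfrak r$. The induction hypothesis for $M/aM$ shows that $a$ acts surjectively on $\Tor^P_j(M,\tB)$. This module is a homology group of a complex of finite free $\tB$-modules, so it is derived $\fm_P$-complete. It vanishes by Nakayama's lemma for derived complete modules \cite[Tag 091N]{St}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:div}}\label{sec:div}
There is a flat local map $A\to A'$ of complete Noetherian rings such that $A'/\fm_AA'$ is an algebraically closed field \cite[$0_{\mathrm{III}}$, 10.3.1]{EGA}. The dimension is unchanged, and $A'\otimes_A\cO$ is a discrete valuation ring with uniformizer $\varpi$. By faithful flatness we may assume that $k$ is algebraically closed.

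Take $P$ as in \eqref{eq:P}. The kernel of $P\to\cO$ is generated by a regular sequence $X_1,\dots,X_N,Y_1,\dots,Y_s$. Subtracting combinations of the $X_i$, we may assume that the $Y_j$ lie in $I$. Then
\[
\Tor^P(A,\cO)=H(x;A)\otimes_\cO{\textstyle\bigwedge}\,\cO^s,\qquad \hgt I=h+s.
\]
Multiplying by the $s$ new exterior generators, we see that it suffices to prove the theorem for $\Tor^P(A,\cO)$, with $\hgt I$ in place of $h$. So from now on $h=\hgt I$.

Let $\mathcal F\to A$ be a free resolution over $P$ that is a graded-commutative differential graded algebra with $\mathcal F_0=P$ \cite{Ta}. Then $\Tor^P(A,\cO)=H(\mathcal F\otimes_P\cO)$ as algebras. Let $z_1,\dots,z_n$ be classes of degree one, represented by $\tau_1,\dots,\tau_n\in\mathcal F_1$. Each $\partial\tau_i$ lies in $I$, so
\[
\psi(\partial\tau_i)=\xi b_i\quad\text{for some }b_i\in\tB.
\]
Applying $\lambda$ gives $\varpi\lambda(b_i)=0$, so $\lambda(b_i)=0$.

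Put $\mathcal C=\mathcal F\otimes_P\tB$, $\Kos=\Kos(b_1,\dots,b_n;\tB)$ and $\mathcal E=\mathcal C\otimes_{\tB}\Kos$. Write the differential of $\mathcal E$ as $\partial'+\partial''$, according to the two factors. Since $\lambda(b_i)=0$, there is a map of differential graded algebras $\mathcal E\to\mathcal F\otimes_P\cO'$ that extends $\lambda$ and kills the $e_i$. It sends the class of the cycle
\[
\omega=(\tau_1-\xi e_1)\cdots(\tau_n-\xi e_n)
\]
to $z_1\cdots z_n$. As $\cO'$ is faithfully flat over $\cO$, it suffices to show that $[\omega]\in\xi^{n-h}H_n(\mathcal E)$.

Let $\mathsf X$ be an indeterminate, and write
\[
(\mathsf X\tau_1-e_1)\cdots(\mathsf X\tau_n-e_n)=\sum_{a=0}^n\mathsf X^aw_a,\qquad w_a\in\mathcal C_a\otimes\Kos_{n-a}.
\]
Then $\omega=\sum_a\xi^{n-a}w_a$. The derivation $\partial'+\mathsf X\xi\partial''$ kills each factor on the left. Therefore
\begin{equation}\label{eq:rec}
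\partial'w_{a+1}+\xi\,\partial''w_a=0.
\end{equation}
Put $w=\sum_{a\le h}\xi^{h-a}w_a$. By \eqref{eq:rec},
\begin{equation}\label{eq:w}
\partial w=\partial''w_h,\qquad \omega-\xi^{n-h}w=\sum_{a>h}\xi^{n-a}w_a.
\end{equation}

Let $\mathcal C'\subset\mathcal C$ be the subcomplex $\cdots\to\mathcal C_{h+1}\to\mathcal C_h\to\partial\mathcal C_h\to0$. It is exact by Lemma \ref{lem:tor}. Hence $\mathcal E'=\mathcal C'\otimes\Kos$ is exact, and $H(\mathcal E)=H(\mathcal E/\mathcal E')$. Both right sides in \eqref{eq:w} lie in $\mathcal E'$. So $w$ is a cycle in $\mathcal E/\mathcal E'$, and there $[\omega]=\xi^{n-h}[w]$. \qed

\subsection{Proof of Theorem \ref{thm:ineq}}\label{sec:pfineq}
(1) Put $n=N-c$. Then $n-h=\dim A-c-1\ge0$. Take $z_1,\dots,z_n$ as in Lemma \ref{lem:eta}(3). By Theorem \ref{thm:div}, $z_1\cdots z_n=\varpi^{n-h}z$ with $z\in H_n(x;A)$. The coordinates of $\pi_*z$ lie in $\eta_A$, and they generate an ideal of colength $\ell(\Phi_A)-(n-h)$.

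(2) Let $A_1=A[[y]]/(\varpi y)=A\oplus y(A/\varpi)[[y]]$, augmented by $y\mapsto0$. It has codimension $c$, and
\[
\ell(\Phi_{A_1})=\ell(\Phi_A)+1,\qquad \dim A_1\ge\dim A/\varpi A+1.
\]
By (1) for $A_1$, it suffices to show that $\eta_{A_1}\subset\varpi\eta_{A^{\tf}}$.

A cycle of degree $n+1$ in $\Kos(x,y;A_1)$ has the form $ae_{N+1}+b$. Here $a$ and $b$ have degrees $n$ and $n+1$ in $\Kos(x;A_1)$, with $\partial a=0$ and $ya=\pm\partial b$. Their constant terms $a_0$ and $b_0$ are cycles of $\Kos(x;A)$, and $\pi_*b_0=0$ by Lemma \ref{lem:eta}(1). The coefficient of $y$ shows that $a_0$ is a boundary modulo $\varpi$, say $a_0=\partial b'+\varpi a'$. Then $\varpi\partial a'=0$, so $a'$ is a cycle over $A^{\tf}$. Since $\pi_*a_0=\varpi\pi_*a'$, the inclusion follows. \qed

\section{An exact formula for the dimension of deformation rings}\label{sec:gal}

In this section we prove Theorem \ref{thm:formula}. Its lower bound on the defect is Theorem \ref{thm:ineq}. The new point that attains the bound is constructed in \S\ref{sec:cut} and \S\ref{sec:double}.

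Let $k$ be a finite field of characteristic $p$ and $W=W(k)$. Let $G$ be a split connected reductive group over $W$ whose derived group is almost simple, with simply connected cover $G^{\mathrm{sc}}$ and Coxeter number $h_G$. Let $S$ be a finite set of primes of the number field $F$ containing those above $p$, and let $\rbar:\Gamma_S\to G(k)$ be continuous. Coefficient rings are complete Noetherian local $W$-algebras with residue field $k$. All deformations have a fixed projection to $G/G^{\mathrm{der}}$. We write $\fg$ for the Lie algebra of $G^{\mathrm{der}}_k$ with the action of $\Ad\rbar$.

\begin{ass}\label{ass}\leavevmode
\begin{enumerate}
\item The image of $\rbar$ contains the image of $G^{\mathrm{sc}}(k)$.
\item We have $[F(\mu_p):F]=p-1>\max(8,4h_G-4)\cdot\#Z_{G^{\mathrm{sc}}}$.
\item Each $v\in S$ carries a formally smooth local deformation condition $\cD_v$, with tangent space $\cN_v\subset H^1(\Gamma_v,\fg)$, and
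\[
c:=\dim H^1_\cN(\Gamma_S,\fg)-\dim H^1_{\cN^\perp}(\Gamma_S,\fg^*)\ge0.
\]
\end{enumerate}
\end{ass}

The map $G\to G^{\mathrm{ad}}\times G/G^{\mathrm{der}}$ is \'etale, so replacing $G$ by $G^{\mathrm{ad}}$ does not change the deformation problems. We assume from now on that $G$ is adjoint. Put $\wG(A)=\ker(G(A)\to G(k))$ and $K=F(\rbar,\mu_p)$.

\subsection{Nice primes}\label{sec:nice}
Call $\sigma\in\Gamma_F$ \emph{nice} if $\kappa(\sigma)\not\equiv\pm1\pmod p$, the element $\rbar(\sigma)$ is regular in a split maximal torus $T$, and exactly one root $\alpha$ satisfies $\alpha(\rbar(\sigma))\equiv\kappa(\sigma)$. A prime $q\notin S$ is \emph{nice} if its Frobenius elements are nice. We take the following facts from \cite[Remark 2.2, Proposition 2.4, Lemmas 2.7 and 2.8]{FKR} and their proofs.
\begin{itemize}
\item[(F1)] We have $[\fg,\fg]=\fg$. The $\mathbb F_p[\Gamma_F]$-module $\fg$ is irreducible and nontrivial, with endomorphism ring $k$.
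\item[(F2)] We have $K\ne F(\rbar)$ and $H^1(\Gal(K/F),\fg)=0$. Nice elements exist.
\item[(F3)] The image of any lift $\rho_2$ of $\rbar$ to $W/p^2$ contains $\wG(W/p^2)\cong\fg$.
\item[(F4)] Let $f_1,\dots,f_a\in H^1(\Gamma_F,\fg)$ and $\phi_1,\dots,\phi_b\in H^1(\Gamma_F,\fg^*)$ be linearly independent families. Together with any $\rho_2$ as in (F3), they define a surjection $\Gamma_{K(\mu_{p^2})}\to\fg^a\times(\fg^*)^b\times\wG(W/p^2)$. The same holds with $\rho_2$ and the last factor omitted.
\end{itemize}

We recall the local structure at a nice prime $q$; compare \cite[Lemma 3.5]{FKR}. Let $\sigma$ be a Frobenius element and $\tau$ a generator of tame inertia. Lift $T$ to a split torus over $W$, and let $u_\alpha:\mathbb G_a\to G$ be the root homomorphism. For a finite coefficient ring $A$, conjugation gives a bijection
\begin{equation}\label{eq:conj}
\wG(A)/\widehat T(A)\times\{\text{lifts of $\rbar(\sigma)$ in }T(A)\}\to\{\text{lifts of $\rbar(\sigma)$ in }G(A)\}.
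\end{equation}
Indeed, it is surjective by induction on the length of $A$, because $\Ad\rbar(\sigma)-1$ is invertible on $\fg/\mathfrak t$. The two sides have the same size.

After conjugation by $\wG(A)$, any lift $\rho$ of $\rbar|_{\Gamma_q}$ has $\rho(\sigma)\in T(A)$. Then $\rho(\tau)=u_\alpha(u_q)$ for some $u_q\in\fm_A$. To see this by induction, write $\rho(\tau)=u_\alpha(u)\exp(Y)$, where $\fm_AY=0$ and $Y$ has no $\fg_\alpha$-component. The tame relation gives $(\Ad\rbar(\sigma)-\kappa(\sigma))Y=0$, so $Y=0$. Put
\[
s_q=\kappa(\sigma)^{-1}\alpha(\rho(\sigma))-1\in\fm_A.
\]
The tame relation now reads
\[
s_qu_q=0,
\]
and every pair $(\rho(\sigma),u_q)$ satisfying it defines a lift. The element $s_q$ does not depend on any choices, since $\kappa(\sigma)(1+s_q)$ is the eigenvalue of $\Ad\rho(\sigma)$ that lifts a simple residual eigenvalue. All this extends to complete $A$ by passing to the limit.

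The lift is unramified if and only if $u_q=0$. It is \emph{special}, or Steinberg, if $s_q=0$. Being special is a smooth condition $\cD_q$. For $f\in H^1(\Gamma_q,\fg)$, define $f(q)\in k$ by requiring that $s_q=f(q)\epsilon$ for the corresponding lift to $k[\epsilon]$. Then $\cN_q=\{f:f(q)=0\}$ and $H^1_{\mathrm{nr}}(\Gamma_q,\fg)$ are distinct hyperplanes in $H^1(\Gamma_q,\fg)$. By duality, $H^1_{\mathrm{nr}}(\Gamma_q,\fg^*)$ is a line, and it pairs nontrivially with every ramified class. By the Greenberg--Wiles formula, imposing $\cN_q$ at a new nice prime does not change the difference of the Selmer and dual Selmer dimensions. Imposing no condition there raises the difference by one.

\subsection{Main theorem}
For finite sets $Q'\subset Q$ of nice primes, let $R^{Q'}_{S\cup Q}$ be the universal ring for deformations of $\rbar$ to $\Gamma_{S\cup Q}$ that satisfy $\cD_v$ for $v\in S\cup Q'$. We omit $Q'$ when it is empty. Thus $R^{Q'}_{S\cup Q}=R_{S\cup Q}/(s_q:q\in Q')$ and $R_S=R_{S\cup Q}/(u_q:q\in Q)$.

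\begin{defn}
The set $Q$ is \emph{auxiliary} if $H^1_{\cN^\perp}(\Gamma_{S\cup Q},\fg^*)=0$. A \emph{new point} is a pair $(Q,\pi)$, where $Q$ is auxiliary and $\pi:R_{S\cup Q}\to W$ is a $W$-algebra map with $\pi(s_q)=0$ and $\pi(u_q)\ne0$ for all $q\in Q$.
\end{defn}

\begin{thm}\label{thm:formula}
Suppose that Assumption \ref{ass} holds. Every new point makes $R_{S\cup Q}$ an augmented ring of codimension $c$, and
\[
\delta(R_{S\cup Q})\ge\dim R_S-c-1,\qquad \delta^{\tf}(R_{S\cup Q})\ge\dim R_S/pR_S-c.
\]
The first inequality is an equality at some new point with $\Phi_{R_{S\cup Q}}\cong k^{|Q|}$. If $c\ge1$, the same is true of the second.
\end{thm}

\subsection{The image of the universal deformation}
The next lemma follows an argument of Boston \cite{Bo}.

\begin{lem}\label{lem:image}
Let $R$ be a quotient of some $R_{S\cup Q}$, and let $\rho$ be the deformation over $R$.
\begin{enumerate}
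\item $\rho(\Gamma_{K(\mu_{p^\infty})})=\wG(R)$.
\item If $\fP\ne\fm_R$ is a prime of $R$, the nice primes $q\notin Q$ with $s_q\in\fP$ have density zero.
\end{enumerate}
\end{lem}

\begin{proof}
By (F1), the image of $\Gamma_{K(\mu_{p^\infty})}$ in $\wG(R/\fm^2)=\fg\otimes_k\fm/\fm^2$ is $\fg\otimes E$ for a subspace $E$. Suppose that $E$ is proper. Then $R$ has a quotient $A$ of length two such that $\rho_A$ is trivial on $\Gamma_{K(\mu_{p^\infty})}$. Since $\Gamma_F$ acts trivially on $\Gal(K(\mu_{p^\infty})/F(\rbar))$ and $\fg$ has no invariants, $\rho_A$ factors through $\Gal(F(\rbar)/F)$. If $A=W/p^2$, this contradicts (F3). If $A=k[\epsilon]$, then $\rho_A$ is a nontrivial deformation, which contradicts (F2). So $E=\fm/\fm^2$. Taking commutators and using $[\fg,\fg]=\fg$, we obtain all of $\fg\otimes\fm^j/\fm^{j+1}$ for every $j$. This proves (1).

Let $A=R/(\fP+\fm^j)$. By (1), \eqref{eq:conj} and the Chebotarev theorem, $s_q$ is equidistributed in $\fm_A$ as $q$ runs over the nice primes. Since $|\fm_A|\to\infty$ with $j$, this proves (2).
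\end{proof}

\subsection{Obstructions to lifting}
Let $X\supset S$ be finite, and let $V$ be a finite $\Gamma_X$-module of $p$-power order. We use Poitou--Tate duality in the following form.
\begin{itemize}
\item[(PT)] Let $\zeta_v\in H^1(\Gamma_v,V)$ be given for all $v$, with almost all of them unramified. There is a global class that equals $\zeta_v$ for $v\in X$, and differs from $\zeta_v$ by an unramified class for $v\notin X$, if and only if $\sum_v\langle\zeta_v,\phi\rangle_v=0$ for all $\phi\in H^1(\Gamma_X,V^*)$.
\end{itemize}

Let $\rho:\Gamma_X\to G(A)$ lift $\rbar$, and let $M$ be an $A$-module of finite length. Put $V=\operatorname{Lie}(G)\otimes_WM$, with the action of $\Ad\rho$. Let $A_0$ be a finite quotient of $A$ through which $A$ acts on $M$, let $p^aA_0=0$, and put $L=F(\rho_{A_0},\mu_{p^a})$. Then
\begin{equation}\label{eq:sah}
H^1(\Gal(L/F),V^*)=0.
\end{equation}
Indeed, $F(\rho_{A_0})/F(\rbar)$ is a $p$-extension and $K\ne F(\rbar)$. So the central subgroup $\Gal(L/F(\rho_{A_0}))$ contains an element that acts on $V^*$ by a scalar not congruent to $1$ modulo $p$.

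Suppose now that $M$ is the kernel of a surjection $\widetilde A\to A$ of coefficient rings, with $M^2=0$. If $\rho'$ is a lift to $\widetilde A$ and $f$ is a class with coefficients in $V$, we write $\exp(f)\rho'$ for the adjusted lift, which is defined up to conjugation by $V$.

\begin{lem}\label{lem:obs}
Suppose given lifts $\rho_v:\Gamma_v\to G(\widetilde A)$ of $\rho|_{\Gamma_v}$ for $v\in X$. There is a character $\chi$ of $H^1(\Gamma_X,V^*)$, compatible with maps of extensions of $A$, that has the following property. Let $Y\supset X$ be finite, and let $\zeta_v\in H^1(\Gamma_v,V)$ for $v\in Y$. Then
\[
\chi=\sum_{v\in Y}\langle\zeta_v,\cdot\rangle_v
\]
if and only if $\rho$ has a lift $\Gamma_Y\to G(\widetilde A)$ that is $\exp(\zeta_v)\rho_v$ at each $v\in X$, and is the adjustment by $\zeta_v$ of an unramified lift at each $v\in Y\setminus X$.
\end{lem}

\begin{proof}
Choose unramified lifts $\rho_v$ for $v\notin X$. By \eqref{eq:sah} and the Chebotarev theorem, an everywhere locally trivial class in $H^1(\Gamma_F,V^*)$ is zero. By duality the same holds in $H^2(\Gamma_F,V)$. So $\rho$ has a lift $\rho'$ to $\widetilde A$, unramified outside a finite set. Write $\rho'|_{\Gamma_v}=\exp(z_v)\rho_v$, and put $\chi=\sum_v\langle z_v,\cdot\rangle_v$. The other lifts are the $\exp(f)\rho'$ with $f$ global. So $\chi$ does not depend on $\rho'$, by reciprocity, and the stated property is (PT).
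\end{proof}

The tangent space of a coefficient ring is the dual of $\fm/(p,\fm^2)$. We will twice use the following observation. If a surjection of coefficient rings is bijective on tangent spaces and has a section, then it is an isomorphism, because the section is surjective.

\begin{lem}\label{lem:pres}
If $Q$ is auxiliary, then
\[
R_{S\cup Q}\cong W[[Y_1,\dots,Y_c,(S_q)_{q\in Q}]]/(S_qU_q:q\in Q),
\]
where $S_q\mapsto s_q$ and $U_q$ is a power series lifting $u_q$. If $(Q,\pi)$ is a new point and $Q'\subset Q$, then $A=R^{Q'}_{S\cup Q}$ is an augmented ring of codimension $c$, and
\[
\Phi_A\cong\bigoplus_{q\in Q\setminus Q'}W/(\pi(u_q)).
\]
\end{lem}

\begin{proof}
The tangent spaces of $R_{S\cup Q}$ and $R^Q_{S\cup Q}$ have dimensions $c+|Q|$ and $c$. So there is a surjection from $P=W[[Y_i,S_q]]$ onto $R_{S\cup Q}$, with $S_q\mapsto s_q$, that is bijective on tangent spaces. Let $I$ be its kernel, and put $I_0=(S_qU_q:q\in Q)\subset I$ and $\widetilde A=P/(I_0+\fm I)$. Let $M$ be the kernel of $\widetilde A\to R_{S\cup Q}$.

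The universal deformation lifts locally to $\widetilde A$. At $v\in S$ it lifts inside $\cD_v$ by smoothness. At $q\in Q$ it lifts because $S_qU_q=0$ in $\widetilde A$. Since the dual Selmer group vanishes, the character $\chi$ of Lemma \ref{lem:obs} equals $\sum_{v\in S\cup Q}\langle\zeta_v,\cdot\rangle_v$ for some $\zeta_v\in\cN_v\otimes M$. The resulting lift gives a section of $\widetilde A\to R_{S\cup Q}$. Hence $M=0$ and $I=I_0$.

At a new point the $u_q$ are units in $A_\fp$, so $A_\fp$ is a localization of $W[[Y_1,\dots,Y_c]]$. The formula for $\Phi_A$ is read off from the presentation.
\end{proof}

\begin{lem}\label{lem:realize}
Let $X=S\cup Q$, let $A$ be a finite quotient of $R_X$, and let $s\in\fm_A$. Let $M$ be a cyclic $A$-module killed by $s$, and let $\chi$ be any character of $H^1(\Gamma_X,V^*)$. Then there are a nice prime $q\notin X$ and a class $\zeta_q\in H^1(\Gamma_q,V)$ such that $s_q=s$ in $A$ and $\chi=\langle\zeta_q,\cdot\rangle_q$.
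\end{lem}

\begin{proof}
By Lemma \ref{lem:image}(1) there is a nice $\sigma$ with $\rho_A(\sigma)\in T(A)$ and $\alpha(\rho_A(\sigma))=\kappa(\sigma)(1+s)$. Let $v_0=X_\alpha\otimes m\in V$, where $X_\alpha$ generates the root space and $m$ generates $M$. Then $\sigma v_0=\kappa(\sigma)v_0$.

The element $v_0$ generates $V$ as a $\mathbb Z[\Gamma_F]$-module. Indeed, the image of $\rho_A$ contains $\alpha^\vee(A^\times)$, and squares of units generate $A$ additively. So the module generated by $v_0$ is an $A$-submodule. It is all of $V$ by (F1) and Nakayama's lemma.

Take $L$ as in \eqref{eq:sah}, with $A_0=A$. Evaluation at $v_0$ kills $(\sigma-1)V^*$. So each $\gamma\in\Gamma_L$ defines a character
\begin{equation}\label{eq:char}
\phi\mapsto\phi(\gamma\sigma)(v_0)=\phi(\gamma)(v_0)+\phi(\sigma)(v_0)
\end{equation}
of the finite group $H^1(\Gamma_X,V^*)$. Suppose that $\phi(\gamma)(v_0)=0$ for all $\gamma\in\Gamma_L$. The subgroup $\phi(\Gamma_L)\subset V^*$ is Galois stable and kills the generator $v_0$, so it is zero. Then $\phi=0$ by \eqref{eq:sah}. It follows that every character has the form \eqref{eq:char}.

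Choose $\gamma$ giving $\chi$, and choose $q$ whose Frobenius is close enough to $\gamma\sigma$. Then $q$ is nice, $s_q=s$ in $A$, and $\chi$ factors through restriction to $\Gamma_q$. Local duality gives $\zeta_q$.
\end{proof}

\subsection{Cutting down the dimension}\label{sec:cut}
To treat both formulas at once, let $\Lambda$ be $W$ or $k$, and put $e=c+\dim\Lambda$. We assume that $e\ge1$. Tensor products with $\Lambda$ are taken over $W$.

\begin{prop}\label{prop:cut}
Let $Q$ be a finite set of nice primes, and suppose that $R=R^Q_{S\cup Q}\otimes\Lambda$ has dimension $d>e$. Then there is a nice prime $q\notin Q$ such that $R^{Q\cup\{q\}}_{S\cup Q\cup\{q\}}\otimes\Lambda$ has dimension less than $d$.
\end{prop}

\begin{proof}
Put $X=S\cup Q$ and $n=\dim H^1_{\cN^\perp}(\Gamma_X,\fg^*)$. Write $R=P/I$ with $P=\Lambda[[x_1,\dots,x_{n+c}]]$, so that $P\to R$ is bijective on tangent spaces. Then $\hgt I=n+e-d<n$. Let $\Sigma$ be the finite set of primes $\fP\supset I$ with $\dim P/\fP=d$, and let $g_1,\dots,g_m$ be minimal generators of $I$.

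For a nice prime $q\notin X$, put $R'=R^Q_{X\cup\{q\}}\otimes\Lambda$. Then $R'/(u_q)=R$, and we want $\dim R'/(s_q)<d$. When we apply Lemma \ref{lem:obs}, we choose the local lifts $\rho_v$ in $\cD_v$.

\smallskip\noindent\textbf{Case 1: $m<n$.}
For the extension $P/\fm I\to R$, the character $\chi$ amounts to a linear map $H^1(\Gamma_X,\fg^*)\to I/\fm I$. Its kernel contains a nonzero dual Selmer class $\phi$. By (F4) and Lemma \ref{lem:image}(2), we can choose $q$ such that $\phi|_{\Gamma_q}\ne0$ and $s_q$ lies in no prime of $\Sigma$. It is then enough to show that $R'=R$.

If not, $R''=R'/\fm u_q$ is an extension of $R$ by $k$. It receives a map from $P/\fm I$ over $R$, so its character $\chi''$ kills $\phi$. The deformation over $R''$ satisfies $\cD_v$ for $v\in X$ and is ramified at $q$. By Lemma \ref{lem:obs}, $\chi''=\sum_{v\in X\cup\{q\}}\langle\zeta_v,\cdot\rangle_v$, with $\zeta_v\in\cN_v$ for $v\in X$ and $\zeta_q$ ramified. Hence $\chi''(\phi)=\langle\zeta_q,\phi\rangle_q\ne0$, a contradiction.

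\smallskip\noindent\textbf{Case 2: $m\ge n$.}
We first adjust the generators. For $\fP\in\Sigma$, the graded ring $\bigoplus_jI^j\otimes_P\operatorname{Frac}(P/\fP)$ has dimension at most $\hgt\fP<m$. So in this ring $g_1,\dots,g_m$ satisfy a nonzero homogeneous polynomial $H_\fP$.

There is $a\in P^{m-1}$ with $H_\fP(a_1,\dots,a_{m-1},1)\ne0$ for all $\fP\in\Sigma$. To find it, take $a=\sum_\fP\varepsilon_\fP a_\fP$, where $\varepsilon_\fP$ lies in every prime of $\Sigma$ except $\fP$, and use that each domain $P/\fP$ is infinite. Replace $g_i$ by $g_i-a_ig_m$ for $i<m$, and put $I_0=(g_1,\dots,g_{m-1})$. By Nakayama's lemma, for large $j$ the module $I^j/I_0I^{j-1}$ vanishes at every $\fP\in\Sigma$. By prime avoidance there is $\vartheta\in\fm$, lying in no prime of $\Sigma$, with
\begin{equation}\label{eq:red}
\vartheta I^j\subset I_0I^{j-1}.
\end{equation}

Since $d\ge2$, we can choose $s\in\fm$ such that $\vartheta,s$ is part of a system of parameters of $R$. Choose $b\ge2$ such that this parameter ideal contains $\fm_R^{b-1}$. By Nakayama's lemma the ideal is unchanged if $\vartheta$ and $s$ are changed modulo $\fm^b$. So for $\vartheta'\equiv\vartheta$ and $s'\equiv s$ modulo $\fm^b$,
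\begin{equation}\label{eq:dims}
\dim R/(s')=d-1,\qquad \dim R/(\vartheta',s')=d-2.
\end{equation}

Put $J=I+(s)+\fm^b$ and $\widetilde R=P/(I_0+Jg_m)$. The kernel $M$ of $\widetilde R\to R$ is nonzero, generated by $g_m$, and killed by $J$. In particular $M^2=0$. Apply Lemma \ref{lem:realize}, with $A=R/\fm^b$, to the character of this extension. By Lemma \ref{lem:obs} we obtain a nice prime $q$, with $s_q\equiv s$ in $R/\fm^b$, and a map $R'\to\widetilde R$ over $R$.

We claim that $R'\to R$ is bijective on tangent spaces. Otherwise some $f\in H^1(\Gamma_{X\cup\{q\}},\fg)$ lies in $\cN_v$ for all $v\in X$ and is ramified at $q$. Adjusting the lift over $\widetilde R/\fm M$ by a multiple of $f$ makes it unramified at $q$. This gives a section of $\widetilde R/\fm M\to R$, which is impossible because $M\ne\fm M$.

It follows that $R'\to\widetilde R$ is surjective, and that $P\to\widetilde R$ lifts to a surjection $P\to R'$. Let $I'\subset I_0+Jg_m$ be its kernel. The module $I/I'=u_qR'$ is cyclic and maps onto $M/\fm M$, so $g_m$ generates it. For each $i<m$ we therefore have an element
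\[
g_i-c_ig_m=\sum_{l<m}c_{il}g_l+r_ig_m\in I',\qquad r_i\in J.
\]
By minimality of the generators, $(c_{il})$ is the identity matrix modulo $\fm$. Hence $I_0\subset I'+Jg_m$.

Thus $IR'=g_mR'$ and $I_0R'\subset Jg_mR'$. By \eqref{eq:red} there is $\vartheta_1\in JR'$ with
\[
(\vartheta-\vartheta_1)g_m^j=0\quad\text{in }R'.
\]
Since $JR'=(g_m,s_q)+\fm^b$, the element $\vartheta-\vartheta_1$ is congruent modulo $(g_m,s_q)$ to some $\vartheta'\in\vartheta+\fm^b$.

Let $\mathfrak Q$ be a prime of $R'$ containing $s_q$. If $g_m\in\mathfrak Q$, then $R'/\mathfrak Q$ is a quotient of $R/(s_q)$. Otherwise $\vartheta-\vartheta_1\in\mathfrak Q$, and $R'/(\mathfrak Q,g_m)$ is a quotient of $R/(\vartheta',s_q)$. In both cases \eqref{eq:dims} gives $\dim R'/\mathfrak Q\le d-1$.
\end{proof}

\begin{lem}\label{lem:stable}
If $\dim R^{Q'}_{S\cup Q}\otimes\Lambda\le e$, then $\dim R^{Q'}_{S\cup Q\cup\{q\}}\otimes\Lambda\le e$ for all nice $q$ outside a set of density zero.
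\end{lem}

\begin{proof}
Call the two rings $R$ and $R'$. Since $e\ge1$, Lemma \ref{lem:image}(2) gives $\dim R/(s_q)\le e-1$ outside a set of density zero. Every prime of $R'$ contains $u_q$ or $s_q$. We have $R'/(u_q)=R$ and $\dim R'/(s_q)\le\dim R/(s_q)+1$.
\end{proof}

\subsection{Forcing ramification modulo $p^2$}\label{sec:double}
The next proof combines Ramakrishna's method of killing the dual Selmer group \cite{Ra} with the doubling method of \cite{KLR} and \cite[\S2]{FKR}. We give it in full, because each prime must avoid an exceptional set that depends on the earlier primes.

\begin{prop}\label{prop:double}
Let $\mathcal P$ be a collection of finite sets of nice primes. Suppose that if $Q\in\mathcal P$, then $Q\cup\{q\}\in\mathcal P$ for all nice $q$ outside a set of density zero. Then for each $Q'\in\mathcal P$ there is a new point $(Q,\pi)$ with $Q'\subset Q\in\mathcal P$ and $\pi(u_q)\in pW^\times$ for all $q\in Q$.
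\end{prop}

\begin{proof}
Suppose that the dual Selmer group for $S\cup Q'$ contains $\phi\ne0$. Since $c\ge0$, the Selmer group contains $f\ne0$. By (F4) there is a nice $q$ with $\phi|_{\Gamma_q}\ne0$, $f(q)\ne0$ and $Q'\cup\{q\}\in\mathcal P$. Allowing all ramification at $q$ lowers the dual Selmer dimension by one, and so leaves the Selmer group unchanged. Imposing $\cN_q$ then lowers the Selmer dimension by one, and so leaves the dual Selmer dimension unchanged. Repeating this, we find an auxiliary $Q_1\in\mathcal P$ containing $Q'$. Put $X=S\cup Q_1$.

For auxiliary $Q$ the ring $R^Q_{S\cup Q}$ is a power series ring over $W$, by Lemma \ref{lem:pres}. So it suffices to find an auxiliary $Q\supset Q_1$ in $\mathcal P$, and a $W/p^2$-point of $R^Q_{S\cup Q}$ that is ramified at every prime of $Q$.

Let $\rho_2$ be a $W/p^2$-point of $R^{Q_1}_X$. If $v\in Q_1$ and $\rho_2$ is unramified at $v$, let $g_v$ be a ramified class in $\cN_v$. For the other $v\in X$ let $g_v=0$. Put $\chi=\sum_{v\in X}\langle g_v,\cdot\rangle_v$, a linear form on $H^1(\Gamma_X,\fg^*)$. If $\chi=0$, then by (PT) the $g_v$ come from a class in $H^1(\Gamma_X,\fg)$. We adjust $\rho_2$ by this class and take $Q=Q_1$. So assume that $\chi\ne0$.

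Let $L$ be the extension of $K(\mu_{p^2})$ cut out by $\rho_2$, $H^1(\Gamma_X,\fg)$ and $H^1(\Gamma_X,\fg^*)$. By (F4) there is a conjugacy class in $\Gal(L/F)$ whose set $\cQ$ of primes consists of nice primes $q\notin X$ with these properties:
\begin{itemize}
\item $s_q=-p$ for $\rho_2$;
\item $f(q)=0$ for all $f\in H^1(\Gamma_X,\fg)$;
\item $\chi$ factors through the line $H^1_{\mathrm{nr}}(\Gamma_q,\fg^*)$.
\end{itemize}
For $q\in\cQ$, let $\phi\mapsto\phi(q)$ be the unique linear form on this line that induces $\chi$.

Applying (PT) to $\fg$ and to $\fg^*$, we find for each $q\in\cQ$ classes $f_q\in H^1(\Gamma_{X\cup\{q\}},\fg)$ and $\phi_q\in H^1(\Gamma_{X\cup\{q\}},\fg^*)$ such that
\[
f_q|_{\Gamma_v}=g_v,\qquad \phi_q|_{\Gamma_v}=0\qquad(v\in X),
\]
and such that, for all classes $\phi$ and $f$ unramified at $q$,
\[
\langle f_q,\phi\rangle_q=-\phi(q),\qquad \langle f,\phi_q\rangle_q=f(q).
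\]
Both $f_q$ and $\phi_q$ are ramified at $q$. For $q\ne q'$ in $\cQ$, reciprocity for $f_{q'}\cup\phi_q$ gives
\begin{equation}\label{eq:recip}
f_{q'}(q)=\phi_q(q').
\end{equation}
Choose $a\in k$ such that
\[
\cQ_a=\{q\in\cQ:f_q(q)=a,\ Q_1\cup\{q\}\in\mathcal P\}
\]
has positive upper density. If $a=1$, choose $q\in\cQ_a$, and put $Q=Q_1\cup\{q\}$ and $f=f_q$.

If $a\ne1$, choose distinct $q_1,\dots,q_m\in\cQ_a$. The $f_{q_i}$ are linearly independent modulo $H^1(\Gamma_X,\fg)$, and the $\phi_{q_i}$ are linearly independent modulo $H^1(\Gamma_X,\fg^*)$. By (F4), the vector $(f_{q_i}(q'),\phi_{q_i}(q'))_{i}$ is equidistributed in $k^{2m}$ as $q'$ runs over $\cQ$. So the $q'$ for which none of these $m$ pairs is $(2-a,2-a)$ have relative density $(1-|k|^{-2})^m$ in $\cQ$. For large $m$ this is less than the relative upper density of $\cQ_a$. Using \eqref{eq:recip}, we obtain $q=q_i$ and $q'\in\cQ_a$, with $q'\ne q$, such that
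\[
f_q(q')=f_{q'}(q)=2-a,\qquad Q:=Q_1\cup\{q,q'\}\in\mathcal P.
\]
Put $f=(f_q+f_{q'})/2$.

In both cases $f$ restricts to $g_v$ at each $v\in X$. At each $v\in Q\setminus Q_1$ it is ramified and $f(v)=1$. Adjusting $\rho_2$ by $f$ adds $pf(v)$ to $s_v$. So the adjusted lift is a point of $R^Q_{S\cup Q}$, and it is ramified at every prime of $Q$.

It remains to check that $Q$ is auxiliary. The Selmer group with no condition at $Q\setminus Q_1$ has dimension $c+|Q\setminus Q_1|$ and contains $f_v$ for $v\in Q\setminus Q_1$. The matrix $(f_v(w))_{v,w\in Q\setminus Q_1}$ has determinant $1$ in the first case and $4(a-1)\ne0$ in the second. So imposing the conditions $\cN_w$ cuts the dimension down to $c$, and the dual Selmer group vanishes.
\end{proof}

\subsection{Proof of Theorem \ref{thm:formula}}
The two inequalities follow from Lemma \ref{lem:pres} and Theorem \ref{thm:ineq}, since $R_S$ is a quotient of $R_{S\cup Q}$.

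For the first equality take $\Lambda=W$, and for the second take $\Lambda=k$. In both cases $e\ge1$. Put $r=\dim(R_S\otimes\Lambda)-e$. Auxiliary sets exist by Proposition \ref{prop:double}, so Lemma \ref{lem:pres} presents $R_S$ with $c$ more variables than relations. Hence $r\ge0$.

Applying Proposition \ref{prop:cut} at most $r$ times, we obtain $Q'$ with $|Q'|\le r$ and $\dim R^{Q'}_{S\cup Q'}\otimes\Lambda\le e$. Let $\mathcal P$ be the collection of all $Q\supset Q'$ with $\dim R^{Q'}_{S\cup Q}\otimes\Lambda\le e$. By Lemma \ref{lem:stable} and Proposition \ref{prop:double}, there is a new point $(Q,\pi)$ with $Q\in\mathcal P$ and all $\pi(u_q)\in pW^\times$.

Put $A=R_{S\cup Q}$ and $A'=R^{Q'}_{S\cup Q}$. By Lemma \ref{lem:pres},
\[
\Phi_A\cong k^{|Q|},\qquad \Phi_{A'}\cong k^{|Q|-|Q'|},
\]
and $A'$ has a presentation over $W$ with $c$ more variables than relations. Since $\dim A'\otimes\Lambda\le e$, the ring $A'$ is a complete intersection. By Lemma \ref{lem:eta}(2) and (4),
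\[
\eta_A\subset\eta_{A'}=\bigl(p^{|Q|-|Q'|}\bigr).
\]
So $\delta(A)\le|Q'|\le r$, which settles the case $\Lambda=W$. If $\Lambda=k$, then $A'$ is also flat over $W$, so it is a quotient of $A^{\tf}$. Then $\eta_{A^{\tf}}\subset\eta_{A'}$, and $\delta^{\tf}(A)\le r$. \qed

\section{Mazur's dimension conjecture}\label{sec:mazur}

Let $p$ be odd, and let $\cO$ be the ring of integers of a finite extension $E$ of $\mathbb Q_p$, with residue field $k$. Let $S$ contain the primes above $p$, and let $\rbar:\Gamma_S\to GL_n(k)$ be absolutely irreducible. Let $R$ be its universal deformation ring over $\cO$, with no local conditions. Put $h^i=\dim H^i(\Gamma_S,\ad\rbar)$ and $c=h^1-h^2$.

Mazur \cite{Ma} showed that $R$ has a presentation with $h^1$ variables and $h^2$ relations. The dimension conjecture, which goes back to that paper, asserts that $\dim R/\varpi R=c$. It concerns all components of $R$ at once. The next result shows that it can be tested at any single unobstructed point, with no hypothesis of large image or local smoothness.

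\begin{cor}\label{cor:mazur}
Let $\rho:\Gamma_S\to GL_n(\cO)$ be a lift of $\rbar$ such that $H^2(\Gamma_S,\ad\rho)$ is finite. Then $\rho$ makes $R$ an augmented ring of codimension $c$, and
\[
0\le\dim R/\varpi R-c\le\ell\bigl(H^2(\Gamma_S,\ad\rho)\bigr)-\ell(\cO/\eta_{R^{\tf}}).
\]
The dimension conjecture holds for $\rbar$ if and only if the right side is zero.
\end{cor}

\begin{proof}
The module $\fp/\fp^2$ is dual to $H^1(\Gamma_S,\ad\rho\otimes E/\cO)$. So its torsion has the same length as $H^2(\Gamma_S,\ad\rho)$, and its rank is $\dim H^1(\Gamma_S,\ad\rho\otimes E)$. This rank is $c$, because $\ad\rbar$ and $\ad\rho\otimes E$ have the same Euler characteristic and both have one-dimensional $H^0$. Mazur's presentation gives $\dim R_\fp\ge c$, so $R_\fp$ is regular of dimension $c$. Now apply Theorem \ref{thm:ineq}(2) and Corollary \ref{cor:ci}.
\end{proof}

Theorem \ref{thm:formula} gives a criterion that does not require such a lift at level $S$. Suppose that $\rbar:\Gamma_S\to G(k)$ satisfies parts (1) and (2) of Assumption \ref{ass}, and that $H^2(\Gamma_v,\fg)=0$ for all $v\in S$. Then the unrestricted local conditions are smooth. If $c\ge1$ for these conditions, then $R_S/pR_S$ has the conjectured dimension $c$ if and only if $\delta^{\tf}(R_{S\cup Q})=0$ at some new point.

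\end{document}
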